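\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1} : }

\begin{document}

\title{\bf Algebraic Integrability of the Elliptic\\
Ruijsenaars and van Diejen Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum elliptic Calogero-Moser systems with integer couplings are
algebraically integrable. We prove the same for their difference analogues, for
any step that is not a torsion point of the elliptic curve. The result covers
the Ruijsenaars system with any number of particles, its versions for all
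reduced root systems, and the van Diejen system. It follows from a general
theorem on a single elliptic difference operator preserving a space of
quasi-invariant functions. The centralizer of such an operator is commutative,
and its generic joint eigenspace is spanned by one exponential times a theta
function. This answers a question of Chalykh, Etingof and Oblomkov.
\end{abstract}

\section{Introduction}
\label{intro}

For integer $m$, the Lam\'e operator $-\partial_x^2+m(m+1)\wp(x)$ commutes with
an operator of odd order. Chalykh and Veselov \cite{CV} extended this property to
several variables. A quantum system with $n$ degrees of freedom is
{\em algebraically integrable} if its Hamiltonian belongs to a commutative
algebra of Krull dimension $n$ whose generic joint eigenspaces are
one-dimensional. They conjectured that the Calogero-Moser systems with integer
couplings have this property. In the elliptic case the first proof, for type
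$A$, was given by Braverman, Etingof and Gaitsgory \cite{BEG}. Chalykh, Etingof
and Oblomkov \cite{CEO} then treated all root systems. Both proofs use
differential Galois theory.

The difference analogues of these systems were introduced by Ruijsenaars
\cite{R}, van Diejen \cite{vD}, and Komori and Hikami \cite{KH}; see also
\cite{Rains}. Their eigenspaces are counted over the field of functions invariant
under the shifts. In the trigonometric limit, algebraic integrability was proved
by Etingof and Styrkas \cite{ES} for type $A$ and by Chalykh \cite{C02} in
general. In the elliptic case, the two-body Ruijsenaars operator was settled by
Krichever and Zabrodin \cite{KZ} and by Felder and Varchenko \cite{FV}.
Eigenfunctions of Bethe type have been constructed for type $A$ \cite{Billey},
for $BC_1$ \cite{C07} and for two examples of rank two \cite{CEO}. The extension
of the results of \cite{CEO} to difference operators is raised as a question in
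the introduction of that paper. To our knowledge it has remained open, even for
the Ruijsenaars system with an arbitrary number of particles.

Here we prove algebraic integrability for all these systems. We also show that,
at generic eigenvalues, the eigenfunctions of Bethe type are complete. The
general theorem assumes neither a Weyl group symmetry nor the existence of
higher Hamiltonians, so it applies to deformed systems as well.

One step of our proof parallels Odake's derivation \cite{O} of recurrence relations for the
multi-indexed orthogonal polynomials. There a three term relation
$(J-\eta)\phi=0$ is carried through a Darboux-Crum intertwiner by the Leibniz
rule. In the difference case the outcome is a product of factors $J-\eta(x+\mu)$,
each of which removes one shift $\mu$ of the intertwiner. The resulting relation
has a fixed width and does not depend on the seed solutions. We use the same
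removal of shifts to isolate single terms of an operator. We then show that the
coefficients of all quantum integrals obey
recurrence relations of a fixed width, and lie in spaces of a fixed dimension.
An intertwiner of infinite order carries the constant shifts to formal solutions
of these relations. Since the width is fixed, cutting a formal solution off
outside a large cube costs only a boundary number of linear conditions.

Three other ingredients have earlier sources. The quasi-invariance conditions
come from \cite{C02,CEO,C07}. Formal Bloch wave functions on abelian varieties
are a tool of Krichever \cite{K}. The comparison of volume with boundary is
familiar from the Garden of Eden theorem for linear cellular automata \cite{CC}.

Section \ref{sec:setup} introduces the class of operators. Section
\ref{sec:main} states and proves the theorem, and \S\,\ref{sec:W} draws its
consequences for the Ruijsenaars system. Section \ref{summary} contains a summary
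and comments. The operators for general root systems, and the verification that
they belong to our class, are given in the Appendix.

\section{Elliptic Difference Operators and\\ Quasi-Invariant Functions}
\label{sec:setup}

We scale the step to $1$. Let $\Omega\subset\C$ be a period lattice for which the
step is not a torsion point,
\begin{equation}
  \Omega\cap\mathbb{Q}=\{0\}.
  \label{nontor}
\end{equation}
Its Weierstrass function satisfies
$\sigma(z+\omega)=\pm e^{\zeta_\omega(z+\omega/2)}\sigma(z)$ for
$\omega\in\Omega$, with $\zeta_\omega$ additive in $\omega$. We set
\begin{equation*}
  P=\Z^n,\quad\Lambda=\Omega^n,\quad X=\C^n/\Lambda,\quad T^vf(x)=f(x+v),
\end{equation*}
and write $e_1,\ldots,e_n$ for the standard basis of $P$. The word `periodic'
alone means $\Lambda$-periodic. A difference operator is a finite sum
$B=\sum_{\lambda\in P}b_\lambda(x)T^\lambda$ with coefficients meromorphic on
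$\C^n$. Its support is $\{\lambda\,|\,b_\lambda\neq0\}$.

\subsection{Gluing data}
\label{sec:glue}

A {\em wall} is a hyperplane $\pi=\{\alpha_\pi(x)=\beta_\pi\}$, where
$\alpha_\pi$ is a primitive integral linear form and $\beta_\pi\in\C$. Its
$\Lambda$-orbit is the zero set of $\sigma(\alpha_\pi(x)-\beta_\pi)$.

A {\em gluing datum} consists of a finite union $\Pi$ of $\Lambda$-orbits of
walls, nonzero vectors $\gamma_\pi\in P$ depending only on the orbit of $\pi$,
and nonzero numbers $c_\pi$ ($\pi\in\Pi$). We require the following.
\begin{itemize}
\item[(G1)] $\pi'=\pi-\gamma_\pi$ belongs to $\Pi$, with
$\gamma_{\pi'}=-\gamma_\pi$ and $c_{\pi'}=c_\pi^{-1}$.
\item[(G2)] The form
$\langle x,y\rangle=\frac12\sum_{\pi\in\Pi/\Lambda}\alpha_\pi(x)\alpha_\pi(y)$
is positive definite on $\mathbb{R}^n$, and $\gamma_\pi$ is orthogonal to $\pi$
with respect to it.
\item[(G3)] $c_{\pi+\omega v}=e^{\zeta_\omega\langle v,\gamma_\pi\rangle}c_\pi$
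for $\omega\in\Omega$, $v\in P$.
\end{itemize}
By the orthogonality in (G2), rule (G3) consistently extends any value of $c_\pi$
to the orbit of $\pi$. The space $\cQ$ of {\em quasi-invariant functions}
consists of the entire functions such that
\begin{equation}
  f(x)=c_\pi f(x-\gamma_\pi)\quad(x\in\pi,\ \pi\in\Pi).
  \label{Q}
\end{equation}
We call $B$ {\em elliptic} if
\begin{equation}
  b_\lambda(x+\omega v)=e^{-\zeta_\omega\langle v,\lambda\rangle}b_\lambda(x)
  \quad(\omega\in\Omega,\ v\in P).
  \label{ell}
\end{equation}
In analogy with \cite{CEO}, a {\em difference Lam\'e operator} is an elliptic
difference operator $D$ such that $D\cQ\subset\cQ$ and $0$ is an interior point
of the convex hull of its support.

An {\em order} is a real linear form $\xi$ that is injective on $P$. We write
$\mu<\nu$ for $\xi(\mu)<\xi(\nu)$. The {\em leading exponent} of an operator is
the largest element of its support. Given an order, we define
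\begin{equation}
  \Pi_\pm=\{\pi\,|\pm\gamma_\pi>0\},\quad
  \theta_\pm(x)=\prod_{\pi\in\Pi_\pm/\Lambda}
  \sigma\bigl(\alpha_\pi(x)-\beta_\pi\bigr),\quad
  U^v=\theta_+T^v\theta_+^{-1},
\end{equation}
and $\theta=\theta_+\theta_-$. Up to a constant factor, $U^{\omega v}$ equals
$e^{-\zeta_\omega\langle v,x\rangle}T^{\omega v}$. Thus (G3) says that the
operators $U^\ell$ ($\ell\in\Lambda$) permute the conditions \eqref{Q}. Likewise
\eqref{ell} says that $B$ commutes with them, or equivalently that
$\theta_+^{-1}B\theta_+$ has periodic coefficients. These statements hold for
every order.

\subsection{The Ruijsenaars system}
\label{sec:R}

The Hamiltonians of $n+1$ particles, acting on functions of the differences
$x_i-x_j$, are
\begin{equation}
  H_r=\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}
  \frac{\sigma(x_i-x_j-m)}{\sigma(x_i-x_j)}\ \prod_{i\in I}T_i
  \quad(r=1,\ldots,n).
  \label{Hr}
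\end{equation}
Here $I\subset\{1,\ldots,n+1\}$ and $T_i$ shifts $x_i$ by $1$. These shifts
generate the weight lattice of $A_n$, which is identified with $P$. Let $m$ be a
positive integer. The gluing datum is generated through (G1) and (G3) by
\begin{equation}
  T_i^{\,s}f=T_j^{\,s}f\ \text{ on }\ x_i=x_j\quad(s=1,\ldots,m).
  \label{QA}
\end{equation}
We show in the Appendix that each $H_r$ is a difference Lam\'e operator.
Conjugation by $\prod_{i<j}\prod_{s=-m}^m\sigma(x_i-x_j-s)$ replaces $m$ by
$-1-m$, so negative integers need no separate treatment.

\section{Algebraic Integrability}
\label{sec:main}

Let $D$ be a difference Lam\'e operator and let $\cB$ be the algebra of all
elliptic difference operators commuting with $D$. Write $|\cdot|$ for the maximum
norm. Let $\cB_N\subset\cB$ be the subspace of operators supported in the cube
$C_N=\{\lambda\in P\,|\,|\lambda|\leq N\}$, and set
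\begin{equation*}
  d=2^n\det\bigl(\langle e_i,e_j\rangle\bigr),\qquad
  \rho=2\max_{\pi}|\gamma_\pi|.
\end{equation*}

\noindent{\bf Theorem.} {\em
\begin{itemize}
\item[\rm(i)] The algebra $\cB$ is a commutative domain. It consists of all
elliptic difference operators preserving $\cQ$.
\item[\rm(ii)] It has transcendence degree $n$, and
\begin{equation}
  0\leq(2N+1)^n-\dim\cB_N\leq d\,\bigl((2N+2\rho+1)^n-(2N+1)^n\bigr).
  \label{count}
\end{equation}
\item[\rm(iii)] Take $N$ with $2\dim\cB_N>(2N+3)^n$, and a finitely generated
algebra $\cA$ with $\cB_N\subset\cA\subset\cB$. For every character $\chi$ in a
dense Zariski open subset of $\mathrm{Spec}\,\cA$, the system
\begin{equation}
  B\psi=\chi(B)\psi\quad(B\in\cA)
  \label{eigen}
\end{equation}
has a solution of the form
\begin{equation}
  \psi(x)=e^{k\cdot x}\vartheta(x+a)\quad(k,a\in\C^n),
  \label{Bloch}
\end{equation}
where $\vartheta\neq0$ is entire and $\vartheta/\theta_+$ is periodic. Every
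meromorphic solution is $\psi$ times a $P$-periodic function.
\end{itemize}
In particular, $D$ is algebraically integrable.}

\medskip
Sections \ref{sec:rec}--\ref{sec:S} construct the intertwiner. Parts (i), (ii)
and (iii) are proved in \S\,\ref{sec:cent}, \S\,\ref{sec:trunc} and
\S\,\ref{sec:eig}, respectively.

\subsection{Recurrence relations for the coefficients}
\label{sec:rec}

Let $A=\sum a_\lambda T^\lambda$ be a difference operator, and let $\eta$ be a
linear function taking distinct values on its support. The Leibniz rule gives
\begin{equation}
  A\,\eta(x)-\eta(x+\mu)A=\sum_\lambda\eta(\lambda-\mu)\,a_\lambda T^\lambda .
  \label{Leib}
\end{equation}
As in \cite{O}, this operation removes the shift $\mu$. Repeating it for all
$\mu\neq\lambda$ in the support leaves a nonzero multiple of
$a_\lambda T^\lambda$. The operation preserves the property that $Af$ is entire
for all entire $f$. It also preserves the property that all these $Af$ vanish on
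a given hyperplane. Each coefficient $a_\lambda$ therefore inherits these two
properties.

Let $\cM$ be the set of difference operators mapping all entire functions into
$\cQ$. We write its elements as $A=\sum_\nu T^{-\nu}u_\nu(x)$, with coefficients
on the right. Apply the last observation to $A$ and to
$(1-c_\pi T^{-\gamma_\pi})A$. It shows that $A\in\cM$ if and only if all $u_\nu$
are entire and
\begin{equation}
  u_\nu=c_\pi u_{\nu-\gamma_\pi}\ \text{ on }\ \pi-\nu
  \quad(\pi\in\Pi,\ \nu\in P).
  \label{rec}
\end{equation}
The relations for $(\pi,\nu)$ and $(\pi',\nu-\gamma_\pi)$ coincide, so it is
enough to take $\pi\in\Pi_+$.

For $y\in\C^n$, let $\cQ_y$ be the set of all sequences $(u_\nu)_{\nu\in P}$ of
holomorphic germs at $y$ satisfying \eqref{rec}. Difference operators act on
sequences of meromorphic germs by
\begin{equation}
  (Bu)_\nu=\sum_\lambda b_\lambda(x+\nu)\,u_{\nu+\lambda}.
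\end{equation}
This describes both the product $BA$ and, for $u_\nu=f(x+\nu)$, the function $Bf$.

We call $y$ {\em generic} if it lies on at most one hyperplane of the countable
family $\Pi+P$. The other points form a countable union of affine subspaces of
codimension two. Hence holomorphy of a meromorphic function, and identities along
a hyperplane, can be tested at generic points. At a generic point each index
occurs in at most one relation \eqref{rec}. So $\cQ_y$ is then a direct product
of modules, each supported on one index or on one pair of indices.

Put
\begin{equation*}
  A_\pi=(c_\pi+T^{\gamma_\pi})\,h_\pi(x),\qquad
  h_\pi(x)=\frac{\theta(x)\theta(x-\gamma_\pi)}{(\alpha_\pi(x)-\beta_\pi)^2}.
\end{equation*}
The entire function $h_\pi$ vanishes on every hyperplane of
$\Pi\cup(\Pi+\gamma_\pi)$ other than $\pi$, and is nonzero at generic points of
$\pi$. By \eqref{rec}, the operators $\theta$ and $A_\pi$ belong to $\cM$. We
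claim that for a difference operator $B$ the following are equivalent:
\begin{itemize}
\item[(a)] $B\cQ\subset\cQ$;
\item[(b)] $B\theta\in\cM$, and $BA_\pi\in\cM$ for all $\pi\in\Pi$;
\item[(c)] $B\cQ_y\subset\cQ_y$ for all generic $y$.
\end{itemize}
Condition (a) gives $B\cM\subset\cM$, hence (b). Assume (b). Each entry of $Bu$
involves finitely many entries of $u$, so (c) can be checked on the factors of
$\cQ_y$ separately. Over the holomorphic germs, these factors are generated by
the coefficient sequences of the operators $\theta T^{-\nu}$ and of the operators
$A_\pi T^{-\nu}$ with $y+\nu\in\pi$. Since $\cM T^{-\nu}=\cM$, (c) follows.
Finally, (c) applied to $u_\nu=f(x+\nu)$ gives (a).

Written out by \eqref{rec}, condition (b) is a system of homogeneous linear
conditions on the $b_\lambda$. {\em Each of them involves at most four
coefficients, whose indices are at distance at most $\rho$ from one another.}
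This system does not depend on the size of the support of $B$.

Condition (b) also says that $b_\lambda(x)\theta(x+\lambda)$ is entire. If $B$ is
elliptic, then $b_\lambda(x)\theta_+(x+\lambda)/\theta_+(x)$ is periodic, and its
poles are bounded by the divisor of $\theta_+(x)\theta_-(x+\lambda)$. This
divisor on $X$ is ample by (G2). By the Riemann-Roch theorem for abelian
varieties \cite{Mum}, its space of sections has dimension $d$. Therefore
\begin{equation}
  b_\lambda\in E_\lambda,\qquad\dim E_\lambda=d,
  \label{Elam}
\end{equation}
where the space $E_\lambda$ does not depend on $B$.

\subsection{Solvability at the intersections of the walls}
\label{sec:cont}

Fix an order. A {\em partial solution below $\nu$} at $y$ is a sequence
$(u_\mu)_{\mu<\nu}$ of holomorphic germs at $y$, with finitely many nonzero
entries, that satisfies \eqref{rec} for all $\pi\in\Pi_+$ and all indices
$\mu<\nu$. A {\em continuation} is a holomorphic germ $u_\nu$ satisfying
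\eqref{rec} at the index $\nu$ for all $\pi\in\Pi_+$.

These relations prescribe $u_\nu$ on each component of the zero set of
$\theta_+(x+\nu)$. So the continuations, if there are any, form one class modulo
$\theta_+(x+\nu)$. In particular, if a solution of \eqref{rec} vanishes below
$\nu$, then $u_\nu$ is divisible by $\theta_+(x+\nu)$. A continuation exists
whenever $y+\nu$ lies on at most one wall of $\Pi$. At a generic point, a partial
solution with any chosen continuation extends to an element of $\cQ_y$.

Let $B$ be elliptic, with $B\cQ\subset\cQ$ and leading exponent $\lambda$. Then
\begin{equation}
  b_\lambda(x)=c\,\frac{\theta_+(x)}{\theta_+(x+\lambda)},\qquad
  c\in\C\backslash\{0\}.
  \label{lead}
\end{equation}
Indeed, at a generic $y$ take $u\in\cQ_y$ vanishing below $\lambda$, with
$u_\lambda=\theta_+(x+\lambda)$. Then $Bu\in\cQ_y$ vanishes below $0$, so
$(Bu)_0=b_\lambda\theta_+(x+\lambda)$ is divisible by $\theta_+(x)$. The quotient
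is entire and periodic, hence constant.

We will show in three steps that
\begin{equation}
  \text{every partial solution, at every point $y$, has a continuation.}
  \label{cont}
\end{equation}

\step{first step}
We reduce to codimension two. Let $t_1,\ldots,t_s$ be affine equations of the
hyperplanes $\pi-\nu$ ($\pi\in\Pi_+$) through $y$. Suppose that a germ has the
prescribed values on the first $i-1$ of them. It can be corrected on the $i$-th
exactly when its error on $t_i=0$ is divisible by the restriction of
$t_1\cdots t_{i-1}$. This divisibility holds near any point at which a
continuation exists. It has to be tested at only one point near $y$ of each
subspace $t_i=t_j=0$, and we may choose that point off any countable family of
proper affine subspaces. We may therefore assume that all hyperplanes of $\Pi+P$
through $y$ contain $y+Y$, where $Y$ is a rational linear subspace of
codimension two.

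\step{second step}
We change the order. By (G2), all the relations \eqref{rec} at $y$ now have
$\gamma_\pi\in Y^\perp$. So we may replace the entries outside $\nu+Y^\perp$ by
zero. The problem is then unchanged if $\xi$ is replaced by any order that agrees
with it on $Y^\perp$.

Let $\xi_0$ be the composition of $\xi$ with the orthogonal projection onto
$Y^\perp$. Its maximum on the support of $D$ is positive, since $0$ is interior
to the convex hull. Hence this maximum is attained only outside $Y$. Adding to
$\xi_0$ a small generic form vanishing on $Y^\perp$, we obtain an order that
agrees with $\xi$ on $Y^\perp$, and for which the leading exponent $\lambda$ of
$D$ is not in $Y$. In the last step we use this order and its $\theta_+$.

\step{third step}
Call an index {\em good} if every partial solution below it at $y$ has a
continuation. We show that $\nu$ is good if $\nu'=\nu-\lambda$ is good.

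Let $u$ be a partial solution below $\nu$. Extend it by zeros and set $v=Du$. At
each generic point $y'$ close to $y$, extend $(u_\mu)_{\mu<\nu}$ to some
$\tilde{u}\in\cQ_{y'}$. Then $D\tilde{u}\in\cQ_{y'}$, and \eqref{lead} gives
\begin{equation*}
  (D\tilde{u})_\mu=v_\mu\ \ (\mu<\nu'),\qquad
  (D\tilde{u})_{\nu'}=v_{\nu'}
  +c\,\frac{\theta_+(x+\nu')}{\theta_+(x+\nu)}\,\tilde{u}_\nu .
\end{equation*}
The first equality shows that $(v_\mu)_{\mu<\nu'}$ is a partial solution at $y$.
Let $v^*$ be a continuation of it, and define the meromorphic germ
\begin{equation*}
  u^*=\frac{\theta_+(x+\nu)}{c\,\theta_+(x+\nu')}\,(v^*-v_{\nu'}).
\end{equation*}
At $y'$ the difference $v^*-(D\tilde{u})_{\nu'}$ is divisible by
$\theta_+(x+\nu')$. Hence $u^*-\tilde{u}_\nu$ is a holomorphic multiple of
$\theta_+(x+\nu)$. Thus $u^*$ is a continuation of $u$ at all generic points near
$y$, and therefore at $y$.

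It remains to see that $\nu-j\lambda$ is good for large $j$. Every wall of $\Pi$
through $y+\nu-j\lambda$ is parallel to $Y$. By \eqref{nontor}, an orbit of walls
with $\alpha_\pi(\lambda)\neq0$ contains this point for at most one $j$. So for
large $j$ every wall of $\Pi$ through the point is parallel to the hyperplane
$Y+\C\lambda$. There is at most one such wall, and \eqref{cont} is proved.

\subsection{The intertwining operator}
\label{sec:S}

Fix any order. A {\em formal operator} is a series $\sum_\nu T^{-\nu}u_\nu$ with
meromorphic coefficients, of which only finitely many below any given index are
nonzero. Formal operators form a skew field. Let $\cE$ be the ring of those with
entire coefficients, and $\K$ the field of those with constant coefficients. Let
$\hM\subset\cE$ be defined by \eqref{rec}. It is a right $\cE$-module. By (G3) it
is stable under $A\mapsto U^\ell AT^{-\ell}$ for $\ell\in\Lambda$.

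We will construct $S\in\hM$, with leading term $\theta_+$, such that
\begin{equation}
  \hM=S\cE,\qquad U^\ell S\,T^{-\ell}=Sg_\ell,\quad g_\ell\in\K
  \quad(\ell\in\Lambda).
  \label{S}
\end{equation}
Let $\Gamma$ be the monoid generated by the $\gamma_\pi$ with $\pi\in\Pi_+$. Its
elements form an increasing sequence on which $\xi$ tends to infinity. Both steps
are inductions along this sequence.

\step{first step}
Put $u_0=\theta_+$, and $u_\nu=0$ for $\nu\notin\Gamma$. Suppose that entire
functions $u_\mu$ have been found for $\mu<\nu$, where $\nu\in\Gamma$. Local
continuations exist by \eqref{cont}, and they differ by multiples of
$\theta_+(x+\nu)$. The additive Cousin problem is solvable on $\C^n$, so there is
an entire continuation $u_\nu$. This gives
$S=\sum_{\nu\in\Gamma}T^{-\nu}u_\nu\in\hM$.

Let $A\in\hM$, and suppose that $S^{-1}A$ has a first non-entire coefficient, at
the index $\nu$. Subtract from $A$ the product of $S$ with the earlier terms. The
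result lies in $\hM$, but its first coefficient is not divisible by
$\theta_+(x+\nu)$, which is impossible. Hence $\hM=S\cE$.

\step{second step}
Define $g_\ell\in\cE$ by the second equation in \eqref{S}. Its indices lie in
$\Gamma$, its leading term is $1$, and
$g_{\ell+\ell'}=g_\ell\,T^\ell g_{\ell'}T^{-\ell}$.

Suppose that the coefficients of all $g_\ell$ below $\nu>0$ are constant. For
$\ell$ in a basis of $\Lambda$, let $\tilde{g}_\ell$ be the part of $g_\ell$
below $\nu$. Extend $\tilde{g}$ to a homomorphism $\Lambda\to\K^\times$. Then
$g_\ell-\tilde{g}_\ell=T^{-\nu}f_\ell+\cdots$ for all $\ell$, where the entire
functions $f_\ell$ satisfy
\begin{equation*}
  f_{\ell+\ell'}(x)=f_\ell(x)+f_{\ell'}(x+\ell).
\end{equation*}
Such a cocycle defines a class in $H^1(X,\mathcal{O}_X)$, and the map
$H^1(X,\C)\to H^1(X,\mathcal{O}_X)$ is onto \cite{Mum}. So there is an entire
function $\varphi$ such that $f_\ell(x)+\varphi(x+\ell)-\varphi(x)$ is constant
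for every $\ell$. Replace $S$ by $S(1+T^{-\nu}\varphi)$. This makes the
coefficient of $g_\ell$ at $\nu$ constant and changes nothing below $\nu$. In the
limit we obtain \eqref{S}.

\subsection{The centralizer}
\label{sec:cent}

For $q\in\K$, the formal operator $SqS^{-1}$ commutes with all $U^\ell$ and
preserves $\hM$, by \eqref{S}. Its coefficients therefore satisfy \eqref{ell},
the linear system (b), and \eqref{Elam}.

Conversely, let $B$ be an elliptic difference operator preserving $\cQ$. By (c)
it preserves $\hM$, so $q_B=S^{-1}BS$ lies in $\cE$. Moreover $q_B$ commutes with
all $g_\ell T^\ell$. A first non-constant coefficient of $q_B$ would then be
entire and periodic, which is absurd. Thus
\begin{equation}
  BS=Sq_B,\qquad q_B\in\K.
  \label{inter}
\end{equation}
The map $B\mapsto q_B$ is an injective homomorphism that preserves leading
exponents. So the elliptic operators preserving $\cQ$ form a commutative domain.
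This domain contains $D$, and hence is contained in $\cB$.

Now let $B\in\cB$. We must show that $B$ preserves $\cQ$. Let $Z$ be an
irreducible divisor of $X$, identified with its preimage in $\C^n$. By
\eqref{nontor}, every subgroup of finite index in $P$ is Zariski dense in $X$, so
it cannot preserve $Z$. Hence the convex hull of the support of $D$ has a vertex
$\lambda$ for which the divisors $Z+j\lambda$ ($j\in\Z$) are distinct. Choose an
order in which $\lambda$ is the leading exponent of $D$, and take $S$ for this
order.

The formal operator $B'=S^{-1}BS$ commutes with $q_D=cT^\lambda+\cdots$. The
poles of each coefficient of $B'$ lie over finitely many divisors of $X$. Suppose
that some coefficient has a pole along a component of $Z+P$, and let $b'$ be the
first such coefficient. The equation $[q_D,B']=0$ expresses $b'(x+\lambda)-b'(x)$
through earlier coefficients, so this difference has no such pole. The pole of
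$b'$ is therefore repeated under all translations by $j\lambda$, a contradiction.

For $A\in\cM$ we have $BA=S\,(B'S^{-1}A)$, and the second factor has no poles
along $Z+P$. So the coefficients of $BA$ have no poles along $Z+P$, and they
satisfy \eqref{rec} on the hyperplanes contained in $Z+P$. This conclusion does
not refer to the order, and $Z$ is arbitrary. Hence $BA\in\cM$. Thus $B$
satisfies (b), and part (i) is proved.

\subsection{Truncation}
\label{sec:trunc}

Let $q$ run over the constant coefficient operators supported in $C_N$, and write
$SqS^{-1}=\sum_\lambda b_\lambda T^\lambda$. We impose
\begin{equation}
  b_\lambda=0\quad(\lambda\in C_{N+\rho}\backslash C_N).
  \label{layer}
\end{equation}
By \eqref{Elam}, these are at most $d\,|C_{N+\rho}\backslash C_N|$ linear
conditions on $q$. For a solution $q$, put
$B=\sum_{\lambda\in C_N}b_\lambda T^\lambda$.

Consider one condition of the system (b). If it involves an index in $C_N$, then
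all its indices lie in $C_{N+\rho}$. There $B$ agrees with $SqS^{-1}$, by
\eqref{layer}, so the condition holds for $B$. Otherwise it involves only zero
coefficients of $B$, and it holds trivially. Hence $B\in\cB_N$.

The linear map $q\mapsto B$ is injective, because the leading exponent of
$SqS^{-1}$ is that of $q$ and lies in $C_N$. This proves the right inequality in
\eqref{count}. By \eqref{lead}, $\cB_N$ has a basis with distinct leading
exponents, which gives the left inequality.

By \eqref{count}, the leading exponents do not all lie in a hyperplane. Operators
with linearly independent leading exponents are algebraically independent, so
$\cB$ contains $n$ algebraically independent elements. It cannot contain $n+1$,
since $\dim\cB_N=O(N^n)$. Part (ii) is proved.

\subsection{Eigenfunctions}
\label{sec:eig}

Let $K$ be the field of periodic meromorphic functions, and let $\{B_s\}$ be a
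basis of $\cB_N$ with distinct leading exponents. Each of the families $\{B_s\}$
and $\{U^{e_i}B_s\}$ is linearly independent over $K$. Both lie in the $K$-space
of elliptic operators supported in $C_{N+1}$, which has dimension $(2N+3)^n$. By
the choice of $N$, there are relations
\begin{equation*}
  \sum_sF_{is}U^{e_i}B_s=\sum_sG_{is}B_s\neq0\qquad
  (F_{is},G_{is}\in K;\ i=1,\ldots,n).
\end{equation*}
Put $F_i^\chi=\sum_sF_{is}\chi(B_s)$ and $G_i^\chi=\sum_sG_{is}\chi(B_s)$. Since
$\cA$ is a domain, these $2n$ functions are nonzero for all $\chi$ in a dense
open subset of $\mathrm{Spec}\,\cA$. We fix such a $\chi$. Every solution of
\eqref{eigen} satisfies
\begin{equation}
  F_i^\chi\,U^{e_i}\psi=G_i^\chi\,\psi\quad(i=1,\ldots,n).
  \label{first}
\end{equation}
Hence the ratio of two nonzero solutions is $P$-periodic. It remains to find one
solution of the form \eqref{Bloch}.

\step{first step}
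We show that \eqref{first} implies \eqref{eigen}. Introduce a symbol $z^x$ with
$T^\lambda z^x=z^\lambda z^x$, and regard the elements of $\K$ as series in $z$.
By \eqref{inter}, the formal function
\begin{equation*}
  \Psi=Sz^x=\phi(x)z^x,\qquad\phi(x)=\sum_{\nu\in\Gamma}u_\nu(x-\nu)z^{-\nu},
\end{equation*}
satisfies $B\Psi=q_B\Psi$. So it satisfies \eqref{first} with coefficients
$F_i^q$ and $G_i^q$, obtained by replacing $\chi(B_s)$ by $q_{B_s}$.

Iterating \eqref{first} along fixed lattice paths gives
$U^\lambda\psi=R_\lambda^\chi\psi$, where $R_\lambda^\chi$ is a product of shifts
of the functions $(G_i^\chi/F_i^\chi)^{\pm1}$. Write $B\in\cA$ as
$\sum\tilde{b}_\lambda U^\lambda$ with $\tilde{b}_\lambda\in K$. The same
iteration for $\Psi$ gives $\sum\tilde{b}_\lambda R_\lambda^q=q_B$. The map
$f\otimes B\mapsto fq_B$ is injective on $K\otimes\cA$, as the leading exponents
show. So after clearing denominators this identity holds in $K\otimes\cA$.
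Evaluating it at $\chi$ gives $\sum\tilde{b}_\lambda R_\lambda^\chi=\chi(B)$,
as required.

\step{second step}
We put $\phi$ in the form \eqref{Bloch}. Let $\mathcal{T}$ be the
finite-dimensional space of entire functions fixed by all $U^\ell$. For
$\vartheta\in\mathcal{T}$, the operator $U^{\omega v}$ multiplies
$e^{k\cdot x}\vartheta(x+a)$ by
$\exp(\omega\,k\cdot v+\zeta_\omega\langle v,a\rangle)$. By Legendre's relation
and (G2), the exponent defines a linear bijection from the pairs $(k,a)$ onto
$\mathrm{Hom}(\Lambda,\C)$.

Let $\mathfrak{m}\subset\K$ consist of the series in $z^{-\nu}$ with $\nu>0$. We
have $U^\ell\phi=g_\ell\phi$, and $\log g_\ell\in\mathfrak{m}$ is additive in
$\ell$. So there are $\hat{k},\hat{a}\in\mathfrak{m}^n$ such that
$e^{-\hat{k}\cdot x}\phi(x-\hat{a})$, expanded by Taylor's formula, is fixed by
all $U^\ell$. That is,
\begin{equation}
  \phi(x)=e^{\hat{k}\cdot x}\hat{\vartheta}(x+\hat{a}),\qquad
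  0\neq\hat{\vartheta}\in\mathcal{T}\otimes\K.
  \label{formal}
\end{equation}

\step{third step}
We pass from the formal solution to an actual one. Let $K_0$ be the complex span
of all $F_{is}$ and $G_{is}$. In
$\C^n\times\mathbb{P}(\mathcal{T})\times\mathbb{P}(K_0)^{2n}$, consider the
points $(a,[\vartheta],([F_i],[G_i])_i)$ such that, for each $i$, the functions
$F_i\,U^{e_i}\bigl(\vartheta(x+a)\bigr)$ and $G_i\,\vartheta(x+a)$ are
proportional. They form an analytic set, defined by the $2\times2$ determinants
of the values of these functions at pairs of points. This set is invariant under
$a\mapsto a+\ell$, since this translation multiplies $\vartheta(x+a)$ by the
exponential of an affine function. It therefore descends to the projective
variety $X\times\mathbb{P}(\mathcal{T})\times\mathbb{P}(K_0)^{2n}$. By Chow's
theorem its image $\mathcal{Y}$ in $\mathbb{P}(K_0)^{2n}$ is a closed algebraic
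set.

By \eqref{formal}, the data $(\hat{a},\hat{\vartheta},F_i^q,G_i^q)$ satisfy the
determinantal equations. Scale each set of homogeneous coordinates so that its
entries lie in $\C+\mathfrak{m}$ and one of them is $1$. The constant terms
define a point of the analytic set. Let $p$ be a multihomogeneous polynomial
vanishing on $\mathcal{Y}$. By the Nullstellensatz for convergent power series at
this point, a power of $p$ lies in the ideal generated by the determinants.
Substitution gives $p(F^q,G^q)=0$. Since $B\mapsto q_B$ is injective, this is an
identity in $\cA$, and so $p(F^\chi,G^\chi)=0$.

Thus $(F^\chi,G^\chi)$ lies in $\mathcal{Y}$. Some function $\vartheta(x+a)$
therefore satisfies each of the $n$ equations \eqref{first} up to a nonzero
constant factor. A suitable $e^{k\cdot x}$ removes these $n$ factors. This
completes the proof of the Theorem.

\subsection{Completeness for the Ruijsenaars system}
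\label{sec:W}

Take $D=H_1$ in \eqref{Hr}, and let $W$ be the symmetric group of the $n+1$
particles. We will show the following. {\em The algebra $\cB$ is a finite module
of rank $(n+1)!$ over $\cB^W=\C[H_1,\ldots,H_n]$. For generic
$\varepsilon\in\C^n$, the meromorphic solutions of $H_r\psi=\varepsilon_r\psi$
$(r=1,\ldots,n)$ have a basis $\{\psi(wx)\}_{w\in W}$ over the $P$-periodic
functions, with $\psi$ of the form \eqref{Bloch}.}

Choose an order that is positive on the positive roots. All $H_r$ lie in $\cB$ by
part (i), and their leading exponents are the fundamental weights. The leading
exponent of an element of $\cB^W$ is dominant. By \eqref{lead}, its leading term
can be removed by subtracting a multiple of a monomial in the $H_r$. Only
finitely many dominant weights lie below a given one, so
$\cB^W=\C[H_1,\ldots,H_n]$.

If some $w\neq1$ acted trivially on $\cB$, all leading exponents would lie in the
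half-space $\xi(w\lambda)\leq\xi(\lambda)$. This contradicts \eqref{count}. Hence
the fraction field of $\cB$ is a Galois extension of that of $\cB^W$, with group
$W$. The algebra $\cB$ lies in the integral closure of $\cB^W$ in this field, so
it is a finite module of rank $|W|$.

For generic $\varepsilon$, the quotient of $\cB$ by the $H_r-\varepsilon_r$ is
$\C^{|W|}$, and $W$ permutes its characters simply transitively. The solution
space is a module over this quotient, so it is the direct sum of $|W|$ joint
eigenspaces. Part (iii) with $\cA=\cB$ describes each of them, which proves the
statement.

\section{Summary and Comments}
\label{summary}

We have proved that every difference Lam\'e operator is algebraically integrable,
and that its generic joint eigenfunctions are exponentials times theta functions.
By the Appendix, this applies at integer couplings to the Ruijsenaars system, to
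its analogues for all reduced root systems, to the van Diejen system and to a
deformed Ruijsenaars system. The explicit coefficients of the Hamiltonian play no
role in Section \ref{sec:main}. In the construction of the integrals, the
Hamiltonian is needed only to prove \eqref{cont}.

The proof gives the additional integrals through the finite linear system
\eqref{layer}, not in closed form. The bound \eqref{count} is not sharp. It would
be interesting to find the exact dimension of $\cB_N$, and a formula for the
smallest anti-invariant integral, which is known for two particles \cite{FV}.

Several cases lie outside our results. Assumption \eqref{nontor} is used in
\S\,\ref{sec:cont} and \S\,\ref{sec:cent}, and we make no claim for a torsion
step. We have not shown that $\cB$ is finitely generated for every gluing datum.
Deformed systems in which some couplings are not integers are not covered,
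because the uniform bound \eqref{Elam} is not available for them. Finally, we
have not classified the gluing data that admit a difference Lam\'e operator.

\appendix
\section{Operators of Ruijsenaars and van Diejen Types}
\label{app}

The operators in \S\,\ref{app:def} are those of \cite{R,KH,vD} at integer
couplings, up to normalization and gauge. The verification in \S\,\ref{app:inv}
is an elliptic version of the one in \cite{C02}; see \cite{C07} for $BC_1$.

\subsection{Definitions}
\label{app:def}

Let $R$ be a reduced irreducible root system of rank $n$, with Weyl group $W$. We
regard roots as linear forms. All the operators are $W$-invariant and have the
form
\begin{equation}
  D=\sum_{\lambda\in W\varpi}a_\lambda T^\lambda+a_0.
  \label{D}
\end{equation}

\noindent
{\em Reduced case.} Let $P$ be the coweight lattice, and let $m_\alpha$ be
$W$-invariant positive integers. The coweight $\varpi$ is either minuscule or the
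coroot of the highest root. Put
\begin{equation}
  \Theta=\prod_{\alpha>0}\sigma\bigl(\alpha(x)\bigr)^{m_\alpha},\qquad
  a_\lambda=\prod_{\alpha(\lambda)>0}\ \prod_{j=0}^{\alpha(\lambda)-1}
  \frac{\sigma(\alpha(x)+j-m_\alpha)}{\sigma(\alpha(x)+j)}.
\end{equation}
For minuscule $\varpi$ we set $a_0=0$. In type $A_n$ this gives \eqref{Hr}.
Otherwise we set
\begin{equation}
  a_0=\sum_{\alpha^\vee\in W\varpi}
  \frac{\sigma(m_\alpha)\,\sigma(\alpha(x)+1+h)}{\sigma(h)\,\sigma(\alpha(x)+1)}
  \prod_{\beta\in R,\ \beta(\alpha^\vee)>0}
  \frac{\sigma(\beta(x)-m_\beta)}{\sigma(\beta(x))}.
  \label{a0}
\end{equation}
Here $h$ is the positive rational number with
$\sum_{\beta(\alpha^\vee)>0}m_\beta\beta=h\alpha$. It exists because the
reflection in $\alpha$ reverses this sum. Its definition makes each summand of
\eqref{a0} periodic.

\medskip
\noindent
{\em Van Diejen case.} Let $R=\{\pm x_i\pm x_j,\pm2x_i\}$ with $n\geq2$, and let
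$P=\Z^n$, $\varpi=e_1$. Let $\omega_0=0,\omega_1,\omega_2,\omega_3$ be the
half-periods. Let $\sigma_0=\sigma$, and let $\sigma_1,\sigma_2,\sigma_3$ be the
even Weierstrass sigma functions, with $\sigma_p$ vanishing on $\omega_p+\Omega$.
The nine couplings are integers $m>0$ and $m_p,m'_p\geq0$. We write
$\sigma(a\pm b)=\sigma(a+b)\sigma(a-b)$ and put
\begin{align}
  \Theta&=\prod_{i<j}\sigma(x_i\pm x_j)^m
  \prod_{i,p}\sigma_p(x_i)^{m_p+m'_p},\nonumber\\
  a_{e_1}&=\prod_{p=0}^3
  \frac{\sigma_p(x_1-m_p)\,\sigma_p(x_1+\frac12-m'_p)}
  {\sigma_p(x_1)\,\sigma_p(x_1+\frac12)}
  \prod_{j\neq1}\frac{\sigma(x_1-m\pm x_j)}{\sigma(x_1\pm x_j)},\nonumber\\
  a_0&=\sum_{p=0}^3\kappa_p\prod_{j=1}^n
  \frac{\sigma_p\bigl(x_j\pm(m+\frac12)\bigr)}{\sigma_p(x_j\pm\frac12)}.
  \label{vD}
\end{align}
The other $a_\lambda$ are obtained by symmetry. The constants $\kappa_p$ are
fixed by the residue condition \eqref{res} below.

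\subsection{Invariance of the quasi-invariant functions}
\label{app:inv}

A {\em mirror} is a hyperplane $H=\{t=0\}$, where $t=\alpha(x)-\omega$ with
$\alpha\in R$ and $\omega\in\Omega$. Its reflection $s_Hx=x-t\alpha^\vee$ belongs
to $W\ltimes\Lambda$. In the van Diejen case, for the mirrors
$x_i\in\omega_p+\Omega$, put
\begin{equation*}
  J_H=\{2,4,\ldots,2m_p\}\cup\{1,3,\ldots,2m'_p-1\}.
\end{equation*}
For all other mirrors put $J_H=\{1,\ldots,m_\alpha\}$, where $m_\alpha=m$ in the
van Diejen case. Then $\Theta$ vanishes on $H$ to order $m_H=|J_H|$. Define
\begin{equation*}
  \hat{s}_Hf(x)=(-1)^{m_H}\frac{\Theta(x)}{\Theta(s_Hx)}\,f(s_Hx).
\end{equation*}
The theta function $\Theta$ is $W$-invariant up to sign. So the prefactor is the
exponential of an affine function. It equals $1$ on $H$, and hence depends only
on $t$. The gluing conditions are
\begin{equation}
  f=\hat{s}_Hf\ \text{ on }\ t=\pm j\quad(j\in J_H),
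  \label{QH}
\end{equation}
with $\gamma_\pi=\pm j\alpha^\vee$. These walls are distinct by \eqref{nontor}.
Axiom (G1) is clear, and (G2) holds because $\langle\,,\rangle$ is nonzero,
non-negative and $W$-invariant. Axiom (G3) holds because $U^\ell$ is a constant
multiple of $\Theta T^\ell\Theta^{-1}$.

The function $a_\varpi\Theta(x+\varpi)/\Theta(x)$ is periodic, by the
quasi-periodicity of $\sigma$. So $\Theta^{-1}D\Theta$ is periodic and
$W$-invariant. Thus $D$ is elliptic and commutes with every $\hat{s}_H$. The
convex hull of $W\varpi$ contains $0$ in its interior.

For $\alpha^\vee\in W\varpi$ the constant term satisfies the condition that
\begin{equation}
  a_0+(-1)^{m_H}\frac{\Theta(x+\alpha^\vee)}{\Theta(x)}\,a_{\alpha^\vee}
  \ \text{ has no pole on }\ t=-1.
  \label{res}
\end{equation}
On this hyperplane $x+\alpha^\vee=s_Hx$. It suffices to check one mirror in each
orbit of $W\ltimes\Lambda$. In the reduced case take $\omega=0$. The factor in
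front of $a_{\alpha^\vee}$ is then $1$ on $t=-1$, and the residues cancel by
\eqref{a0}. In the van Diejen case, consider the residues at
$x_1=\omega_p-\frac12$ of the second term of \eqref{res} and of the $p$-th
product in $a_0$. Both are periodic functions of $x_2,\ldots,x_n$. The latter is
nonzero, and the former is either zero or has the same divisor. So exactly one
constant $\kappa_p$ satisfies \eqref{res}.

We now prove that $D\cQ\subset\cQ$. Fix $H$ and put
\begin{equation*}
  \Delta_+(t)=\prod_{j\in J_H}(t-j),\qquad
  \Delta_-(t)=t\prod_{j\in J_H}(t+j),\qquad\Delta=\Delta_+\Delta_-.
\end{equation*}
Every $f\in\cQ$ can be written as $f_0+\Delta(t)f_1$, with $f_0$ and $f_1$ entire
and $\hat{s}_H$-invariant. The functions $Df_0$ and $\Delta^{-1}D\Delta f_1$ are
again $\hat{s}_H$-invariant. It is enough to show that they have no poles on the
hyperplanes $t\in\Z$. Then $Df$ has no poles there and satisfies \eqref{QH}, and
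as $H$ varies these hyperplanes include all poles of the coefficients of $D$.

Let $\lambda\in W\varpi$ and $l=\alpha(\lambda)$. Then $|l|\leq2$, and $l=2$ only
for $\lambda=\alpha^\vee$. For $l\geq0$, the coefficients of $T^\lambda$ in $D$
and in $\Delta^{-1}D\Delta$ are
\begin{equation*}
  \frac{\Delta_+(t)}{\Delta_+(t+l)}\quad\text{and}\quad
  \frac{\Delta_-(t+l)}{\Delta_-(t)},
\end{equation*}
up to a common factor without zeros or poles on $t\in\Z$. Their only possible
poles are a simple one at $t=0$ and, when $l=2$ and $1\in J_H$, a simple one at
$t=-1$. The case $l<0$ follows by reflection. Among the hyperplanes $t\in\Z$, the
function $a_0$ has at most simple poles on $t=0,\pm1$.

An $\hat{s}_H$-invariant function cannot have a simple pole on $t=0$. On $t=-1$
only $a_0$ and $a_{\alpha^\vee}$ can be singular, and their contributions to
$Df_0$ cancel by \eqref{res}. If they are singular, then $1\in J_H$. The
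polynomial $\Delta$ is odd, so $\Delta(t+2)/\Delta(t)$ takes the value
$\Delta'(1)/\Delta'(-1)=1$ at $t=-1$. The same cancellation therefore occurs in
$\Delta^{-1}D\Delta f_1$. The hyperplane $t=1$ follows by reflection. Hence
\eqref{D} is a difference Lam\'e operator.

\subsection{A deformed Ruijsenaars operator}

Let $m$ be a positive integer and $e=e_1+\cdots+e_n$. Consider the deformed
Ruijsenaars operator \cite{HLNR} with $n$ particles of step $1$ and one particle
of step $m$. In coordinates relative to the last particle it is
$D=\sum_ia_iT^{e_i}+a_*T^{-me}$, where
\begin{equation}
  a_i=\frac{\sigma(x_i-1)}{\sigma(1)\sigma(x_i)}
  \prod_{j\neq i}\frac{\sigma(x_i-x_j-m)}{\sigma(x_i-x_j)},\qquad
  a_*=\frac{1}{\sigma(m)}\prod_{j}\frac{\sigma(x_j+m)}{\sigma(x_j)}.
\end{equation}
We take the gluing datum generated by \eqref{QA} for $i,j\leq n$, together with
\begin{equation}
  f(x+e_i)=f(x-me)\ \text{ on }\ x_i=0.
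  \label{Qdef}
\end{equation}
Then $\langle x,x\rangle=m\sum_{i<j}(x_i-x_j)^2+\sum_ix_i^2$, which gives (G2)
and \eqref{ell}. The convex hull of the support contains $0$ in its interior.
Since $D$ commutes with the $U^\ell$, one hyperplane in each $\Lambda$-orbit has
to be checked. The hyperplanes $x_i-x_j\in\Z$ are treated as in
\S\,\ref{app:inv}.

On $x_i=0$ the residues of $a_i$ and $a_*$ are opposite, so $Df$ has no pole
there, by \eqref{Qdef}. On the same hyperplane we have
\begin{gather*}
  a_i(x+e_i)=a_*(x-me)=0,\qquad a_*(x+e_i)=a_i(x-me),\\
  a_j(x+e_i)=a_j(x-me)\quad(j\neq i).
\end{gather*}
These identities show that $Df$ satisfies \eqref{Qdef}. So this operator is also
a difference Lam\'e operator, and the Theorem applies to it.

\end{document}
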